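# Rationality of spectra on the real line without boundedness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fu and Song proved that every spectrum containing 0 of a bounded set of measure one in $\mathbb R$ is rational. We remove the boundedness hypothesis. Any measurable set of measure one has only finitely many spectra containing 0, and all of them are periodic and rational. Sufficiently small perturbations of the set create no new spectra. The same statements hold for tilings, which answers a question of Kolountzakis and Lev. As a consequence, Fuglede's conjecture for all subsets of $\mathbb R$ of finite measure is equivalent to the conjecture for finite cyclic groups. The main tool is a periodicity theorem for tilings by a nonnegative integrable function whose height exceeds half the tiling level. The constant one half is sharp.

## 1. Introduction

Write $e(t)=e^{2\pi it}$, $e_\lambda(x)=e(\lambda x)$ and $\widehat u(\xi)=\int u(x)e(-\xi x)\,dx$. Let $\Omega\subset\mathbb R$ be measurable with $0<|\Omega|<\infty$. A countable set $\Lambda$ is a *spectrum* of $\Omega$ if $\{e_\lambda\}_{\lambda\in\Lambda}$ is an orthogonal basis of $L^2(\Omega)$. It is a *tiling set* of $\Omega$ if $\sum_{\lambda\in\Lambda}\mathbf 1_\Omega(x-\lambda)=1$ a.e. Fuglede [Fu] conjectured that $\Omega$ has a spectrum if and only if it has a tiling set. After dilating and translating, we may assume $|\Omega|=1$ and $0\in\Lambda$.

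### Previous results

For **bounded** $\Omega$ with this normalization, the following are known.

* Every spectrum is periodic. This is due to Iosevich and Kolountzakis [IK], after Bose and Madan [BM] treated finite unions of intervals.
* Every spectrum is rational, by Fu and Song [FS, Theorem 1.3]. Together with work of Dutkay and Lai [DL], this reduces Fuglede's conjecture for bounded sets to cyclic groups.
* Every tiling set is periodic and rational; see Leptin and Müller [LM], Lagarias and Wang [LW], and Kolountzakis and Lagarias [KLa].

Fu and Song deduce rationality from [IK] and the following finite result, which we also use.

**Theorem A** ([FS, Theorem 1.2]). *Let $A\subset\mathbb Z$ and $\Gamma\subset\mathbb R/\mathbb Z$ be finite, with $\#A=\#\Gamma$ and $0\in\Gamma$. If $\sum_{a\in A}e(a(\gamma-\gamma'))=0$ for all distinct $\gamma,\gamma'\in\Gamma$, then $\Gamma\subset\mathbb Q/\mathbb Z$.*

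Li and Shi [LS] have since generalized Theorem A to weak tilings of $\mathbb Z$ by finite sets, with a common denominator depending only on $A$. These finite results apply to a subset of $\mathbb R$ only once its spectrum is known to be periodic.

The proof of periodicity in [IK] depends on boundedness. For bounded $\Omega$ the function $\widehat{\mathbf 1_\Omega}$ is entire, so the gaps in a spectrum take finitely many values. For unbounded $\Omega$ it can vanish on a whole interval, as Kargaev showed [Ka].

Using Kargaev's method, Kolountzakis and Lev [KLe] constructed nonperiodic tilings by a positive integrable function. They proved periodicity under the additional assumption that the gaps take finitely many values. They also asked [KLe, §6.2] whether a set of finite measure can have a nonperiodic tiling set.

### New results

Let $\operatorname{Sp}(\Omega)$ and $\operatorname{Til}(\Omega)$ denote the families of spectra and of tiling sets of $\Omega$ that contain $0$.

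**Theorem 1.** *Let $\Omega\subset\mathbb R$ be any measurable set with $|\Omega|=1$, bounded or not.*

1. *The family $\operatorname{Sp}(\Omega)$ is finite. There are positive integers $T,N$ such that every $\Lambda\in\operatorname{Sp}(\Omega)$ satisfies*
$$\Lambda+T=\Lambda,\qquad \Lambda\subset N^{-1}\mathbb Z .$$
2. *There is $\delta>0$ such that $\operatorname{Sp}(\Omega')\subset\operatorname{Sp}(\Omega)$ whenever $|\Omega'|=1$ and $|\Omega\triangle\Omega'|<\delta$.*

Part 1 contains both [FS, Theorem 1.3] and the periodicity theorem of [IK]. By part 2, one period and one denominator serve all sets near $\Omega$, whatever their diameters. To my knowledge this is new even for bounded sets.

**Theorem 2.** *Theorem 1 also holds with $\operatorname{Til}$ in place of $\operatorname{Sp}$. In particular, the question of Kolountzakis and Lev has a negative answer.*

Both theorems rest on the following result. Let $\mathcal P$ be the set of nonnegative $F\in L^1(\mathbb R)$ with $\int F=1$. Let $\mathcal T(F)$ be the family of countable sets $\Lambda\ni0$ such that
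$$\sum_{\lambda\in\Lambda}F(x-\lambda)=1\quad\text{a.e.}$$
The normalization $\int F=1$ is harmless, since it can be arranged by dilating the variable.

**Theorem 3.** *Let $F\in\mathcal P$ satisfy $\operatorname{ess\,sup}F>\frac12$. Then $\mathcal T(F)$ is finite, and each of its members has the form*
$$\Lambda=S+T\mathbb Z,\qquad S\subset[0,T),\quad T=\#S\in\mathbb N. \tag{1}$$
*Moreover, $\mathcal T(G)\subset\mathcal T(F)$ for all $G\in\mathcal P$ sufficiently close to $F$ in $L^1$.*

No decay or smoothness is assumed. Section 5 shows that $\frac12$ cannot be lowered.

**Theorem 4.** *Each of the implications "spectral $\Rightarrow$ tile" and "tile $\Rightarrow$ spectral" holds for all subsets of $\mathbb R$ of finite positive measure if and only if it holds in all finite cyclic groups.*

### Method

Iosevich and Kolountzakis show that two spectra which agree on a half-line are equal, and then use compactness over a finite alphabet of gaps. We have no finite alphabet. Instead we show that two suitably centered tilings which are merely *close* on a half-line are equal.

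We study the difference of their counting functions, an object also used in [Ka, KLe]. The height condition gives a diagonally dominant system of inequalities, which forces this difference to decay exponentially in mean along the half-line. The difference also has a spectral gap, so it must vanish.

## 2. Proof of Theorem 3

We use Wiener's division lemma [Kz, Ch. VIII]: *if $G,\varphi\in L^1(\mathbb R)$, and $\widehat\varphi$ has compact support on which $\widehat G$ has no zero, then $\varphi=h*G$ for some $h\in L^1(\mathbb R)$.*

Put $\|u\|_{H^1}^2=\|u\|_2^2+\|u'\|_2^2$. For $u\in C^1$ and an interval $I$,
$$\sup_I|u|\le |I|^{-1}\int_I|u|+\int_I|u'|. \tag{2}$$
Suppose the points $x_n$ are at mutual distance at least $r$. Applying (2) to $u$ and to $|u|^2$ on the intervals $[x_n,x_n+r]$ gives
$$\sum_n|u(x_n)|\le r^{-1}\|u\|_1+\|u'\|_1,\qquad \sum_n|u(x_n)|^2\le(1+r^{-1})\|u\|_{H^1}^2. \tag{3}$$

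### 2.1. Fixing constants

The function $F$ has a Lebesgue point at which its value exceeds $\frac12$. Hence there is a Gaussian probability density $\kappa$, suitably narrow and suitably centered, such that
$$f=F*\kappa\quad\text{satisfies}\quad f(0)>\tfrac12 .$$
The function $f$ is smooth and nonnegative, and it and all its derivatives are integrable. Fix $\beta>\frac12$ and $0<r\le1$ with
$$f\ge\beta\quad\text{on }[-r,r].$$
Since $\widehat F(0)=1$, we can also fix a real Schwartz function $\chi$ with $\int\chi=1$ whose Fourier transform has compact support in $\{|\widehat F|>\frac12\}$. Put
$$D=\int|\chi(y)|\bigl(1+(1+r^{-1})|y|\bigr)\,dy .$$

To a sequence $\alpha\in[-D,D]^{\mathbb Z}$ we associate the points $\lambda_n=n+\alpha_n$. Call $\alpha$ *admissible* if
$$\lambda_{n+1}-\lambda_n\ge r\quad(n\in\mathbb Z),\qquad \sum_n f(x-\lambda_n)\le\beta+\tfrac12\quad(x\in\mathbb R). \tag{4}$$

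### 2.2. A lower bound

**Lemma 5.** *There are $0<\varepsilon<r/2$ and $C_0\ge1$ with the following property. Let $\alpha$ be admissible and put $I_n=[\lambda_n-\varepsilon,\lambda_n+\varepsilon]$. Let $u\in L^1$ be real, vanish outside $\bigcup I_n$, and not change sign within any $I_n$. Then the sequence $b_n=\int_{I_n}|u|$ satisfies*
$$\|b\|_{\ell^2}+\|\kappa*u\|_{H^1}\le C_0\|f*u\|_{H^1}.$$

*Proof.* Put
$$y_n=\beta^{-1}|(f*u)(\lambda_n)|,\qquad K_{nm}=\beta^{-1}\sup_{|t|\le\varepsilon}f(\lambda_n-\lambda_m+t).$$
The contribution of $I_n$ to $(f*u)(\lambda_n)$ has absolute value at least $\beta b_n$, because $u$ has one sign there. Therefore
$$b_n\le y_n+\sum_{m\ne n}K_{nm}b_m. \tag{5}$$

By (4) and $f(0)\ge\beta$, we have $\sum_{m\neq n}f(\lambda_n-\lambda_m)\le\frac12$. Applying (3) to $f'$ gives
$$\beta\sum_{m\ne n}K_{nm}\le\frac12+\int_{-\varepsilon}^{\varepsilon}\sum_m|f'(\lambda_n-\lambda_m+t)|\,dt\le\frac12+2\varepsilon\bigl(r^{-1}\|f'\|_1+\|f''\|_1\bigr).$$
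Since $\beta>\frac12$, we can fix $\varepsilon\in(0,r/2)$ and $\theta<1$, both independent of $\alpha$, such that
$$\sum_{m\ne n}K_{nm}\le\theta\qquad(n\in\mathbb Z). \tag{6}$$
We also have $K_{nm}\le h_{n-m}$, where
$$h_j=\beta^{-1}\sup_{|t|\le2D+1}f(j+t).$$
By (2), $\sum_j h_j<\infty$.

Inequalities (5) and (6) give an $\ell^\infty$ estimate. We convert it into an $\ell^2$ estimate, in the spirit of Sjöstrand's lemma [Sj]. Choose first an integer $J$ and then $\rho\in(0,1)$ such that
$$q:=\theta\rho^{-J}+\sum_{|j|>J}h_j<1 .$$
Define
$$M_k=\sup_n\rho^{|n-k|}b_n,\qquad Y_k=\sup_n\rho^{|n-k|}y_n .$$
These sequences are dominated by the convolutions of $b$ and $y$ with $(\rho^{|j|})_j$. Since $b\in\ell^1$, we get $M\in\ell^2$. Likewise $\|Y\|_{\ell^2}\le\frac{1+\rho}{1-\rho}\|y\|_{\ell^2}$.

Multiply (5) by $\rho^{|n-k|}$. For $|m-n|\le J$, use $\rho^{|n-k|}b_m\le\rho^{-J}M_k$ together with (6). For $m=n-j$ with $|j|>J$, use $\rho^{|n-k|}b_m\le M_{k-j}$. Taking the supremum over $n$ yields
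$$M_k\le Y_k+\theta\rho^{-J}M_k+\sum_{|j|>J}h_jM_{k-j}.$$
Hence $(1-q)\|M\|_{\ell^2}\le\|Y\|_{\ell^2}$. Since $b_k\le M_k$, the second inequality in (3) gives
$$\|b\|_{\ell^2}\le C\|f*u\|_{H^1},$$
with $C$ independent of $\alpha$ and $u$.

Finally, let $w(x)=\sup_{|t|\le D+1}(|\kappa|+|\kappa'|)(x+t)$, which decays rapidly. Then
$$|\kappa*u|(x)+|\kappa'*u|(x)\le\sum_m b_m\,w(x-m).$$
By Cauchy–Schwarz,
$$\|\kappa*u\|_{H^1}^2\le\Bigl(\sup_x\sum_m w(x-m)\Bigr)\|w\|_1\,\|b\|_{\ell^2}^2 .$$
The two estimates together prove the lemma. ∎

### 2.3. A compact space containing all nearby tilings

Fix $\delta>0$ such that
$$\delta\le\frac1{4C_0},\qquad \delta\bigl(\|\kappa\|_\infty+r^{-1}+\|\kappa'\|_1\bigr)<\beta-\tfrac12 . \tag{7}$$
In particular $\delta\le\frac14$. Put
$$Z=\{\xi\in\mathbb R:|\widehat F(\xi)|\le\delta\}.$$

For admissible $\alpha$, define
$$E_\alpha(x)=n-x\qquad(\lambda_n\le x<\lambda_{n+1}). \tag{8}$$
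Then $|E_\alpha|\le D+1$. Let $X$ be the set of admissible $\alpha$ such that
$$\varphi*E_\alpha=0\quad\text{whenever }\varphi\in L^1\text{ and }\widehat\varphi\text{ has compact support disjoint from }Z. \tag{9}$$

Conditions (4) pass to coordinatewise limits, the second by Fatou's lemma. Under such limits the functions $E_\alpha$ converge boundedly almost everywhere, so (9) passes to the limit too. Thus **$X$ is compact** in the product topology.

The shift $(\sigma\alpha)_n=\alpha_{n+1}$ translates the set $\{\lambda_n\}$ by $-1$, and $E_{\sigma\alpha}(x)=E_\alpha(x+1)$. Hence $\sigma$ is a bijection of $X$.

**Lemma 6.** *Let $G\in\mathcal P$ with $\|G-F\|_1\le\delta$, and let $\Lambda\in\mathcal T(G)$. Then some translate of $\Lambda$ equals $\{n+\alpha_n:n\in\mathbb Z\}$ with $\alpha\in X$.*

*Proof.* By Tonelli's theorem, $f_G=G*\kappa$ satisfies $\sum_\lambda f_G(x-\lambda)=1$ for every $x$. By (7), $f_G>\frac12$ on $[-r,r]$. Evaluating the sum at a point of $\Lambda$ shows that distinct points of $\Lambda$ are more than $r$ apart. Applying (3) to $f-f_G$ and using (7), we get
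$$\sum_\lambda f(x-\lambda)\le1+\delta(r^{-1}+\|\kappa'\|_1)\le\beta+\tfrac12 .$$

Since $|\widehat G-\widehat F|\le\delta$, the function $\widehat G$ has no zero outside $Z$. Wiener's lemma gives $\chi=h*G$ with $h\in L^1$ and $\int h=1$. By Fubini's theorem and continuity,
$$\sum_{\lambda\in\Lambda}\chi(x-\lambda)=1\qquad(x\in\mathbb R). \tag{10}$$
In particular $\Lambda$ is unbounded in both directions. Enumerate it increasingly as $(\lambda_n)_{n\in\mathbb Z}$ and define $E$ by the formula in (8). The distributional derivative of $E$ is the counting measure of $\Lambda$ minus Lebesgue measure. Also
$$|E(x)-E(x-y)|\le1+(1+r^{-1})|y|.$$

By (10), $\chi*E$ is constant. Replacing every $\lambda_n$ by $\lambda_n+t$ replaces $E(x)$ by $E(x-t)-t$. We may therefore translate $\Lambda$ so that $\chi*E=0$. Then
$$|E(x)|=\Bigl|\int\chi(y)\bigl(E(x)-E(x-y)\bigr)\,dy\Bigr|\le D .$$
So $\alpha_n=\lambda_n-n=-E(\lambda_n)$ lies in $[-D,D]$, and $\alpha$ is admissible.

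The bounded continuous function $G*E$ has distributional derivative $\sum_\lambda G(\cdot-\lambda)-1=0$, so it equals a constant $c$. Convolving with $\chi$ gives $c=G*(\chi*E)=0$. By Wiener's lemma, every $\varphi$ in (9) is the convolution of $G$ with an integrable function. Hence (9) holds. ∎

### 2.4. Closeness on a half-line forces equality

**Lemma 7.** *If $\alpha,\alpha'\in X$ and $|\alpha_n-\alpha'_n|\le\varepsilon$ for all $n\ge0$, then $\alpha=\alpha'$.*

*Proof.* Let $\lambda_n$ and $I_n$ be associated with $\alpha$. Put
$$v_n=\alpha'_n-\alpha_n,\qquad g=E_\alpha-E_{\alpha'},\qquad x_0=\lambda_0+\varepsilon .$$
Then $|g|\le2D+2$. On $(x_0,\infty)$ we have
$$g=\sum_{n\ge1}\bigl(\mathbf 1_{[\lambda_n,\infty)}-\mathbf 1_{[\lambda_n+v_n,\infty)}\bigr). \tag{11}$$
The $n$th term is $\pm1$ times the indicator of an interval of length $|v_n|$ inside $I_n$. The intervals $I_n$ with $n\ge1$ are disjoint and lie in $(x_0,\infty)$.

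*Step 1: a weighted inequality.* By uniform continuity, choose $\eta>0$ such that $|\widehat F(\xi)-\widehat F(\xi')|\le\delta$ whenever $|\xi-\xi'|\le\eta$. Let $\psi\ge0$ be integrable with $\widehat\psi$ supported in $[-\eta,\eta]$, and put $u=\psi g\in L^1$.

Suppose $|\widehat F(\xi)|>2\delta$. Then $[\xi-\eta,\xi+\eta]$ is disjoint from $Z$, so (9) applies to $\varphi(x)=\psi(-x)e(\xi x)$. Since $\widehat u(\xi)=(\varphi*g)(0)$, we obtain
$$\widehat u(\xi)=0\quad\text{whenever }|\widehat F(\xi)|>2\delta. \tag{12}$$
As $\widehat f=\widehat F\,\widehat\kappa$, Plancherel's theorem gives
$$\|f*u\|_{H^1}\le2\delta\|\kappa*u\|_{H^1}.$$

Write $u=u_++u_-$, where $u_+=u\mathbf 1_{(x_0,\infty)}$. By (11) and $\psi\ge0$, Lemma 5 applies to $u_+$. Both $\|f*u_-\|_{H^1}$ and $\|\kappa*u_-\|_{H^1}$ are at most $\|\kappa\|_{H^1}\|u_-\|_1$. Therefore
$$\begin{aligned}
\|f*u_+\|_{H^1}&\le2\delta\|\kappa*u_+\|_{H^1}+(1+2\delta)\|\kappa\|_{H^1}\|u_-\|_1\\
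&\le\tfrac12\|f*u_+\|_{H^1}+2\|\kappa\|_{H^1}\|u_-\|_1 ,
\end{aligned}$$
where the second line uses Lemma 5 and (7). We absorb the first term on the right and apply Lemma 5 again. This gives
$$\int_{I_n}\psi|g|\le C_1\int_{-\infty}^{x_0}\psi\qquad(n\ge1), \tag{13}$$
with $C_1=4C_0\|\kappa\|_{H^1}(2D+2)$. This constant depends on neither $\psi$ nor $n$.

*Step 2: exponential decay.* Write $\operatorname{sinc}t=(\sin t)/t$. For large $n$, put $k=\lfloor\eta(\lambda_n-x_0)\rfloor\ge1$ and take
$$\psi(x)=\operatorname{sinc}^{2k}\!\Bigl(\frac{\pi\eta(x-\lambda_n)}{k}\Bigr).$$
Each of the $2k$ factors has Fourier transform supported in $[-\eta/(2k),\eta/(2k)]$, so this $\psi$ is allowed in (13).

For $x\le x_0$, the argument of sinc has absolute value at least $\pi$. Hence
$$\int_{-\infty}^{x_0}\psi\le\frac{k}{\pi\eta}\int_\pi^\infty t^{-2k}\,dt\le\eta^{-1}\pi^{-2k}.$$
On $I_n$, for large $n$, the inequality $\operatorname{sinc}t\ge1-t^2/6$ gives
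$$\psi\ge1-\frac{(\pi\eta\varepsilon)^2}{3k}\ge\frac12 .$$
Thus (11) and (13) give $|v_n|\le2C_1\eta^{-1}\pi^{-2k}$. Since $k=\eta n+O(1)$, we have $|v_n|=O(e^{-2\eta n})$ as $n\to+\infty$. Consequently
$$\int_0^\infty|g(x)|e^{\eta x}\,dx<\infty. \tag{14}$$

*Step 3: analytic continuation.* Now take $\psi(x)=\operatorname{sinc}^2(\pi\eta x)$ and $u=\psi g$. By (14) and $u\in L^1$, the function
$$\widehat u(\zeta)=\int u(x)e^{-2\pi i\zeta x}\,dx$$
is continuous on the strip $0\le\operatorname{Im}\zeta\le\eta/(2\pi)$ and holomorphic in its interior. Since $\widehat F(0)=1>2\delta$, (12) shows that it vanishes on a real interval around $0$. By Schwarz reflection and the identity theorem, it vanishes identically.

Hence $g=0$ a.e. The right-continuous functions $E_\alpha$ and $E_{\alpha'}$ therefore coincide, and $\alpha=\alpha'$. ∎

### 2.5. The space $X$ is finite

Lemma 7 says that the homeomorphism $\sigma$ of $X$ is positively expansive. A compact metric space carrying such a homeomorphism is finite. We include the standard argument; see Coven and Keane [CK].

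There is an integer $L\ge1$ such that, for all $\alpha,\alpha'\in X$,
$$|\alpha_n-\alpha'_n|\le\varepsilon\quad(1\le n\le L)\quad\Longrightarrow\quad|\alpha_0-\alpha'_0|\le\varepsilon. \tag{15}$$
Otherwise compactness would give $\alpha,\alpha'\in X$ that are $\varepsilon$-close at all $n\ge1$ and satisfy $|\alpha_0-\alpha_0'|\ge\varepsilon$. This contradicts Lemma 7 applied to $\sigma\alpha$ and $\sigma\alpha'$.

By (15), shift invariance and induction, two elements of $X$ that are $\varepsilon$-close at $L$ consecutive indices are $\varepsilon$-close at all earlier indices.

Cover $[-D,D]^L$ by finitely many cubes of side $\varepsilon$, say $P$ of them. Suppose $X$ contains $P+1$ distinct elements. For every $k\ge0$, two of these have their blocks $(\alpha_{k+1},\dots,\alpha_{k+L})$ in the same cube. Some pair occurs for infinitely many $k$. That pair is $\varepsilon$-close at every index, contradicting Lemma 7. So $X$ is finite.

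Since $\sigma$ permutes $X$, each $\alpha\in X$ has a period $T\in\mathbb N$. This means $\lambda_{n+T}=\lambda_n+T$, so every translate of $\{\lambda_n\}$ has the form (1). Such a set has only finitely many translates containing $0$. By Lemma 6, the family
$$\mathcal U=\bigcup\{\mathcal T(G):G\in\mathcal P,\ \|G-F\|_1\le\delta\}$$
is finite and consists of sets of the form (1). It contains $\mathcal T(F)$.

For a fixed $\Lambda$ of the form (1), the map $G\mapsto\sum_\lambda G(\cdot-\lambda)$ is continuous from $L^1(\mathbb R)$ to $L^1[0,T]$. So if $\Lambda\in\mathcal U\setminus\mathcal T(F)$, then $\Lambda\notin\mathcal T(G)$ for all $G$ sufficiently close to $F$. There are only finitely many such $\Lambda$, and Theorem 3 follows. ∎

## 3. Rationality

We need two known lemmas, and include proofs to make clear that boundedness is not required. The first is the fiber decomposition used in [DJ] and [FS].

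**Lemma 8.** *Let $|\Omega|=1$ and let $\Lambda=S+T\mathbb Z$ be as in (1). For $x\in[0,1/T)$, put $A_x=\{n\in\mathbb Z:x+n/T\in\Omega\}$. Then $\Lambda$ is a spectrum of $\Omega$ if and only if, for almost every $x$,*
$$\#A_x=T\qquad\text{and}\qquad\sum_{n\in A_x}e\bigl(n(s-s')/T\bigr)=0\quad\text{for all distinct }s,s'\in S. \tag{16}$$

*Proof.* We have $\int_0^{1/T}\#A_x\,dx=1$. So for $s,s'\in S$, the function
$$H_{s,s'}(x)=\sum_{n\in A_x}e\bigl((s-s')(x+n/T)\bigr)$$
is integrable on $[0,1/T)$. For $k\in\mathbb Z$,
$$\int_0^{1/T}H_{s,s'}(x)e(kTx)\,dx=\int_\Omega e\bigl((s-s'+kT)y\bigr)\,dy .$$
By uniqueness of Fourier coefficients, $\{e_\lambda\}_{\lambda\in\Lambda}$ is orthonormal exactly when $H_{s,s}=T$ a.e. and $H_{s,s'}=0$ a.e. for $s\ne s'$. This is (16).

It remains to deduce completeness from (16). Let $h\in L^2(\Omega)\subset L^1(\Omega)$ be orthogonal to every $e_\lambda$. The same unfolding shows that, for almost every $x$,
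$$\sum_{n\in A_x}h(x+n/T)\,e(-ns/T)=0\qquad(s\in S).$$
By (16), this is a square system with an invertible matrix. Hence $h=0$. ∎

The second is the prime case of Tijdeman's dilation lemma [Ti].

**Lemma 9.** *Let $K$ be a circle group or a finite abelian group. Let $P\subset K$ be measurable and $S\subset K$ finite, with $\sum_{s\in S}\mathbf 1_P(x-s)=1$ a.e. If a prime $p$ does not divide $\#S$, then $\sum_{s\in S}\mathbf 1_P(x-ps)=1$ a.e. In particular, the points $ps$ are distinct.*

*Proof.* Let $\mu$ be the sum of unit masses at the points $s\in S$. Let $\mu_p$ be the sum of unit masses at the points $ps$, with multiplicity. Then
$$\mu^{*p}*\mathbf 1_P=(\#S)^{p-1}\equiv1\pmod p\quad\text{a.e.}$$
By the multinomial theorem, all coefficients of $\mu^{*p}-\mu_p$ are divisible by $p$. So the nonnegative integer-valued function $\mu_p*\mathbf 1_P$ is congruent to $1$ modulo $p$, and hence is at least $1$ a.e. Its mean equals the mean of $\mu*\mathbf 1_P$, which is $1$. It therefore equals $1$ a.e. ∎

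### Proof of Theorem 1

Put $F_\Omega=|\widehat{\mathbf 1_\Omega}|^2$. This function is continuous and even, with $F_\Omega(0)=1$. By Plancherel's theorem it belongs to $\mathcal P$.

We recall why $\operatorname{Sp}(\Omega)=\mathcal T(F_\Omega)$. If $\Lambda$ is a spectrum, Parseval's identity for $e_x$ gives $\sum_\lambda F_\Omega(x-\lambda)=1$.

Conversely, suppose this identity holds a.e. By continuity, every finite partial sum is at most $1$ everywhere. Taking $x\in\Lambda$ gives orthogonality. Equality in Bessel's inequality then puts almost every $e_x$ in the closed span of $\{e_\lambda\}$. A function orthogonal to this span has Fourier transform zero a.e., so the system is complete.

By Theorem 3, $\operatorname{Sp}(\Omega)$ is finite and each member has the form (1), with $0\in S$. By Lemma 8, there is a fiber $A_x$ satisfying (16). Theorem A, applied to $A_x$ and $\Gamma=S/T$, gives $S\subset\mathbb Q$. Taking common multiples of the finitely many periods and denominators proves part 1.

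If $|\Omega'|=1$, then Cauchy–Schwarz and Plancherel give
$$\|F_\Omega-F_{\Omega'}\|_1\le2\,|\Omega\triangle\Omega'|^{1/2}.$$
Part 2 therefore follows from the last assertion of Theorem 3. ∎

### Proof of Theorem 2

Apply Theorem 3 to $F=\mathbf 1_\Omega$. This gives every assertion except rationality.

Let $\Lambda=S+T\mathbb Z\in\operatorname{Til}(\Omega)$ be as in (1). The function $\sum_k\mathbf 1_\Omega(x-kT)$ is a.e. the indicator of a set $P\subset\mathbb R/T\mathbb Z$, and $P$ tiles this circle with $S$. By Lemma 9,
$$pS+T\mathbb Z\in\operatorname{Til}(\Omega)\qquad\text{for every prime }p>T .$$
The union of the finitely many members of $\operatorname{Til}(\Omega)$ has finitely many points in $[0,T)$. So for each $s\in S$ there are distinct primes $p,p'$ with $ps\equiv p's\pmod T$. Hence $s\in\mathbb Q$, and we finish by taking common multiples as before. ∎

## 4. Proof of Theorem 4

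In a finite abelian group, a set $A$ tiles if every element is uniquely $a+c$ with $a\in A$ and $c$ in a fixed set $C$. It is spectral if there are $\#A$ characters that are pairwise orthogonal on $A$. We identify $\mathbb Z_M$ with its dual through $e(ab/M)$.

Dutkay and Lai [DL] proved that each of the two implications, assumed for bounded subsets of $\mathbb R$, gives the same implication in every finite cyclic group. We prove the converses for arbitrary sets of finite measure. The device of stacking sets in layers comes from work on universal spectra and universal tiling sets [FMM, DJ].

Normalize $|\Omega|=1$. By Theorems 1–3, we may take a spectrum or tiling set of the form (1) with $S\subset N^{-1}\mathbb Z$. Put $M=NT$ and regard $NS$ as a $T$-element subset of $\mathbb Z_M$.

**Spectral implies tile.** Assume this implication in all finite cyclic groups, and let $S+T\mathbb Z$ be a spectrum of $\Omega$. By Lemma 8, for almost every $x$ the square matrix
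$$\bigl(e(ab/M)\bigr)_{a\in A_x,\ b\in NS}$$
has orthogonal columns. Its rows are therefore distinct. So $A_x$ maps injectively to $\mathbb Z_M$, and its image has spectrum $NS$.

Let $A_1,\dots,A_k$ be all subsets of $\mathbb Z_M$ with spectrum $NS$. Choose a prime $q>\max(M,k)$ and a surjection $i:\mathbb Z_q\to\{1,\dots,k\}$. Put
$$A=\bigcup_{j\in\mathbb Z_q}A_{i(j)}\times\{j\}\subset\mathbb Z_M\times\mathbb Z_q .$$
This set has spectrum $NS\times\mathbb Z_q$. Indeed, characters with different first coordinates are orthogonal on each layer. Distinct characters with the same first coordinate are orthogonal because all layers have size $T$.

The ambient group is cyclic, so $A$ tiles it with a set $C$ of size $N$. Since $q\nmid N$, Lemma 9 shows that $A$ also tiles with $qC$, which has the form $C'\times\{0\}$. Thus every $A_i$ tiles $\mathbb Z_M$ with the same set $C'$. Hence almost every $A_x$ tiles $\mathbb Z$ with $C'+M\mathbb Z$, and $\Omega$ tiles $\mathbb R$ with $T^{-1}(C'+M\mathbb Z)$.

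**Tile implies spectral.** Assume this implication in all finite cyclic groups, and let $S+T\mathbb Z$ be a tiling set of $\Omega$. For almost every $x\in[0,1/N)$, the set
$$B_x=\{n\in\mathbb Z:x+n/N\in\Omega\}$$
tiles $\mathbb Z$ with $NS+M\mathbb Z$. So it maps bijectively onto a subset of $\mathbb Z_M$ that tiles with $NS$. Let $B_1,\dots,B_k$ be all such subsets. Each has $N$ elements.

Put $m_i=(Mt)^{i-1}$, where $t$ is a positive integer. A nonzero polynomial has finitely many roots, so we can choose $t$ such that, for every $\xi\in\mathbb Z_M$,
$$\sum_i m_i\,\widehat{\mathbf 1_{B_i}}(\xi)=0\quad\Longrightarrow\quad\widehat{\mathbf 1_{B_i}}(\xi)=0\ \text{ for all }i. \tag{17}$$
The integer $q=\sum_i m_i$ is congruent to $1$ modulo $M$, so $\mathbb Z_M\times\mathbb Z_q$ is cyclic. Form a set $B$ in this group by placing $B_i$ in exactly $m_i$ of the $q$ layers. Then $B$ tiles with $NS\times\{0\}$, so it has a spectrum of size $Nq$.

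At least $N$ elements of this spectrum share their second coordinate. Let $\Sigma\subset\{0,\dots,M-1\}$ consist of the first coordinates of $N$ such elements. If $\xi$ is a nonzero difference of elements of $\Sigma$, then
$$0=\widehat{\mathbf 1_B}(\xi,0)=\sum_i m_i\,\widehat{\mathbf 1_{B_i}}(\xi).$$
By (17), $\Sigma$ is a spectrum of every $B_i$. Apply Lemma 8 with $N$ in place of $T$ and $\Sigma/T$ in place of $S$. It shows that $\Sigma/T+N\mathbb Z$ is a spectrum of $\Omega$. ∎

## 5. Tight frames and sharpness

The system $\{e_\lambda\}_{\lambda\in\Lambda}$ is a *tight frame of redundancy $R$* for $L^2(\Omega)$ if
$$\sum_{\lambda\in\Lambda}|\langle h,e_\lambda\rangle|^2=R\,|\Omega|\,\|h\|_2^2\qquad(h\in L^2(\Omega)).$$
Spectra correspond to $R=1$.

**Corollary 10.** *Let $0<|\Omega|<\infty$ and fix $R<2$. Up to translation, only finitely many sets $\Lambda$ give a tight frame of redundancy $R$ for $L^2(\Omega)$, and all of them are periodic.*

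*Proof.* Taking $h=e_x$ shows that the integrable function $|\widehat{\mathbf 1_\Omega}|^2/(R|\Omega|^2)$ tiles at level one with $\Lambda$. Its maximum is $1/R>\frac12$. Dilate the variable and apply Theorem 3. ∎

**The constants $\frac12$ and $2$ are sharp.** Let $0<a\le1$ and $t\notin\mathbb Z+a\mathbb Z$, and put
$$\Lambda=\mathbb Z\cup(t+a\mathbb Z).$$
By Parseval's identity on $[0,1]$ and on $[0,1/a]$, this set gives a tight frame for $L^2[0,1]$ of redundancy $1+1/a$. The associated tiling function has maximum $a/(1+a)$.

If $a$ is irrational, then $\Lambda$ has arbitrarily small gaps and is not periodic. Letting $a\to1$ shows that periodicity fails if $\frac12$ is lowered in Theorem 3, or if $2$ is raised in Corollary 10. Taking $a=1$ and varying $t$ shows that finiteness already fails at the threshold.

**Rationality does not extend to the whole range $R<2$.** There is a nondegenerate triangle with sides $2,2,3$, so we can choose real $s,t$ with
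$$2+2e(6s)+3e(6t)=0 .$$
Then $2\cos(12\pi s)=\frac14$ is not an algebraic integer, so $s$ is irrational. Consider the seven-point set
$$\Gamma=\{0,\tfrac12\}\cup\{s,s+\tfrac12\}\cup\{t,t+\tfrac13,t+\tfrac23\}\subset\mathbb R/\mathbb Z .$$
It satisfies $\sum_{\gamma\in\Gamma}e(n\gamma)=0$ for $n=1,5,6,7$. These are the positive differences of $A=\{0,1,6,7\}$. For $\Omega=A+[0,1)$ and $\Lambda=\Gamma+\mathbb Z$, Parseval's identity gives
$$\sum_{\lambda\in\Lambda}|\langle h,e_\lambda\rangle|^2=\int_0^1\sum_{\gamma\in\Gamma}\Bigl|\sum_{a\in A}h(x+a)e(-a\gamma)\Bigr|^2dx=7\|h\|_2^2 .$$
This is a tight frame of redundancy $7/4$. Its frequency set contains $0$, $\frac12$ and $s$, so no dilate of it is rational.

## References

[BM] D. Bose and S. Madan, *Spectrum is periodic for $n$-intervals*, J. Funct. Anal. 260 (2011), 308–325.

[CK] E. M. Coven and M. Keane, *Every compact metric space that supports a positively expansive homeomorphism is finite*, IMS Lecture Notes Monogr. Ser. 48 (2006), 304–305.

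[DJ] D. E. Dutkay and P. E. T. Jorgensen, *On the universal tiling conjecture in dimension one*, J. Fourier Anal. Appl. 19 (2013), 467–477.

[DL] D. E. Dutkay and C.-K. Lai, *Some reductions of the spectral set conjecture to integers*, Math. Proc. Cambridge Philos. Soc. 156 (2014), 123–135.

[FMM] B. Farkas, M. Matolcsi and P. Móra, *On Fuglede's conjecture and the existence of universal spectra*, J. Fourier Anal. Appl. 12 (2006), 483–494.

[FS] X.-Y. Fu and Z.-J. Song, *Rational spectra for finite Hadamard pairs and bounded spectral sets on the real line*, arXiv:2607.19858 (2026).

[Fu] B. Fuglede, *Commuting self-adjoint partial differential operators and a group theoretic problem*, J. Funct. Anal. 16 (1974), 101–121.

[IK] A. Iosevich and M. N. Kolountzakis, *Periodicity of the spectrum in dimension one*, Anal. PDE 6 (2013), 819–827.

[Ka] P. P. Kargaev, *The Fourier transform of the characteristic function of a set vanishing on an interval*, Mat. Sb. 117 (1982), 397–411.

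[KLa] M. N. Kolountzakis and J. C. Lagarias, *Structure of tilings of the line by a function*, Duke Math. J. 82 (1996), 653–678.

[KLe] M. N. Kolountzakis and N. Lev, *On non-periodic tilings of the real line by a function*, Int. Math. Res. Not. (2016); arXiv:1505.06833.

[Kz] Y. Katznelson, *An Introduction to Harmonic Analysis*, 3rd ed., Cambridge University Press, 2004.

[LM] H. Leptin and D. Müller, *Uniform partitions of unity on locally compact groups*, Adv. Math. 90 (1991), 1–14.

[LS] J. Li and R. Shi, *Periodicity of weak tilings of integers*, arXiv:2611.35390 (2026).

[LW] J. C. Lagarias and Y. Wang, *Tiling the line with translates of one tile*, Invent. Math. 124 (1996), 341–365.

[Sj] J. Sjöstrand, *Wiener type algebras of pseudodifferential operators*, Séminaire Équations aux Dérivées Partielles, École Polytechnique, 1994–1995, Exp. IV.

[Ti] R. Tijdeman, *Decomposition of the integers as a direct sum of two subsets*, in Number Theory (Paris, 1992–1993), London Math. Soc. Lecture Note Ser. 215, 1995, 261–276.
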